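\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title[Hagopian's theorem in all dimensions]{Hagopian's theorem in all dimensions and umbrellas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54F15, 37B45; Secondary 54H11, 57N37}
\keywords{homogeneous, continuum, solenoid, matchbox manifold, topological group}

\begin{abstract}
We show that a homogeneous continuum which contains an $n$--cell but no
$n$--umbrella decomposes continuously into McCord solenoids, and is itself a
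McCord solenoid if it has dimension $n$. No bundle projection, local product
structure or smoothness is assumed. In particular, the Clark--Hurder theorem on
homogeneous matchbox manifolds holds without its smoothness hypothesis. An
example shows that its infinite dimensional analogue is false.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{continuum} we mean a nonempty compact connected metric space, and we
call it \emph{homogeneous} when its group of homeomorphisms acts transitively.
For $n\geq 1$, an \emph{$n$--umbrella} is the union of an $n$--cell and an arc
which meet only in an end point of the arc, this point being interior to the
cell. An $n$--dimensional \emph{McCord solenoid} is the inverse limit of a
sequence $B_0\leftarrow B_1\leftarrow\cdots$ of coverings of closed connected
topological $n$--manifolds in which every $B_i\rightarrow B_0$ is regular. We
allow degree one, so that closed manifolds are included.

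We prove that if a homogeneous continuum $X$ contains an $n$--cell but no
$n$--umbrella, then the closures of its path components are $n$--dimensional
McCord solenoids. They form a continuous decomposition whose quotient contains
no arc, and there is only one of them exactly when $\dim X=n$ (Theorem
\ref{main}). It follows that \emph{an $n$--dimensional continuum is a McCord
solenoid if and only if it is homogeneous and all its sufficiently small
subcontinua embed in $\R^n$} (Theorem \ref{char}). The case $n=1$ contains
Hagopian's theorem \cite{H} that a homogeneous continuum whose proper
subcontinua are arcs is a solenoid.

The earlier generalizations of Hagopian's theorem start from more structure.
Clark \cite{C} showed that a homogeneous continuum which is a bundle with
totally disconnected fibers over a torus $\T^\kappa=(\R/\Z)^\kappa$,
$\kappa\leq\infty$, is an abelian topological group. McCord solenoids are
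homogeneous \cite{Mc}, and Fokkink and Oversteegen \cite{FO} proved that a
homogeneous inverse limit of coverings of closed manifolds is a McCord solenoid.
The strongest result known to us is that of Clark and Hurder
\cite[Theorem 1.2]{CH}. It concerns \emph{matchbox manifolds}, the continua
which are locally products of $\R^n$ and a totally disconnected space, and says
that a homogeneous \emph{smooth} matchbox manifold is a McCord solenoid. This
settled a strong form of \cite[Conjecture 4]{FO} under a smoothness assumption.
The construction of transversals on which it rests \cite{CHL} uses a Riemannian
metric on the leaves. We remove the smoothness assumption, and we obtain the
local product structure as a conclusion. Umbrellas were used earlier in the
study of homogeneous continua by Prajs \cite{P}.

Smoothness is a real restriction. The product of Freedman's $E_8$ manifold $M$
with the dyadic solenoid is a McCord solenoid, but its leaves $M\times\R$ have
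nonzero Kirby--Siebenmann invariant and carry no smooth structure \cite{FQ}.

Since Clark's theorem includes $\kappa=\infty$, one would also like to replace
$\R^n$ by an arbitrary locally connected space. This is possible when a bundle
projection is given (Theorem \ref{principal}), but not in general: we construct
a homogeneous continuum, locally homeomorphic to the product of $\T^\infty$ and a
Cantor set, which is not a bundle with totally disconnected fibers over any
locally connected continuum (Theorem \ref{example}). We do not know whether a
finite dimensional continuum with locally connected plaques can behave in this
way.

We write $d$ for the metric of $X$, $B(x,\varepsilon)$ for its open balls, and
$G$ for its Polish group of homeomorphisms. For a map $h:X\rightarrow X$ we put
$\|h\|=\sup_x d(x,hx)$, and $G_\varepsilon=\{h\in G\mid\|h\|<\varepsilon\}$. We
use the Effros theorem \cite{E,U} throughout: if $X$ is a homogeneous continuum,
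then the maps $h\mapsto hx$ are open, and for each $\varepsilon>0$ any two
sufficiently close points are related by an element of $G_\varepsilon$. The
closed unit ball of $\R^n$ is $D$.

\section{Leaves}

In this section $X$ is a homogeneous continuum containing an $n$--cell but no
$n$--umbrella.

\begin{Definition}
A \emph{leaf} is a path component of $X$, and a \emph{disc} is the manifold
interior of an $n$--cell in $X$. We let $\rho(x,y)\in[0,\infty]$ be the infimum
of the diameters of the paths from $x$ to $y$.
\end{Definition}

Then $\rho\geq d$ is a metric, infinite between different leaves. Paths and
elements of $G$ are $\rho$--continuous, and
\begin{equation}\label{lip}
\rho(hx,hy)\leq\rho(x,y)+2\|h\|\qquad(h\in G).
\end{equation}

\begin{Lemma}\label{rho}
Each disc is $\rho$--open, and $\rho$ and $d$ induce the same topology on it.
Moreover, there are $r>\delta>0$ such that, with
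$R=\{(x,y)\mid\rho(x,y)\leq 4r\}$:
\begin{enumerate}
\item $R$ is closed in $X\times X$ and $\rho$ is continuous on $R$;
\item if $(x,y)\in R$ and $d(x,y)<\delta$, then $\rho(x,y)<r$;
\item on $R$, $\rho(x,y)\rightarrow0$ uniformly as $d(x,y)\rightarrow0$.
\end{enumerate}
\end{Lemma}

\pf Let $x$ be an interior point of an $n$--cell $E$. A path from $x$ of diameter
less than $d(x,\partial E)$ stays in $E-\partial E$. Otherwise its image contains
an arc which misses $\partial E$ and runs from a point outside $E$ to $x$, and
the part of this arc up to its first point in $E$ forms an umbrella with $E$.
Since $E$ is locally path connected, the first assertion follows.

It also follows that the closed $\rho$--ball about $x$ of radius
$s<d(x,\partial E)$ is $\rho$--compact. By \eqref{lip} and the Effros theorem,
so are the closed $\rho$--balls of radius $s/2$ about all points near $x$. Every
point lies in a disc and $X$ is compact, so there is an $r>0$ for which all
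closed $\rho$--balls of radius $5r$ are $\rho$--compact. On these balls the two
topologies agree.

Let $(x_i,y_i)\in R$ converge to $(x,y)$, and choose $h_i\rightarrow id$ with
$h_ix_i=x$. For large $i$ the points $h_iy_i$ lie in the closed $\rho$--ball of
radius $5r$ about $x$, and they converge to $y$. Hence
$\rho(h_iy_i,y)\rightarrow0$, and \eqref{lip} gives
$\rho(x,y)=\lim\rho(x,h_iy_i)=\lim\rho(x_i,y_i)$. This proves (1). Now (2) and
(3) follow from the compactness of $R$, since $\rho$ vanishes on the
diagonal.\done

We write $x\sim y$ for $\rho(x,y)\leq r$. By (2), two points with
$d(x,y)<\delta$ satisfy $x\sim y$ as soon as $\rho(x,y)\leq4r$. Fix $x_0\in X$
and put $N=B(x_0,\delta/2)$. On $N$, then, $\sim$ is an equivalence relation with
closed graph. The quotient map $\pi:N\rightarrow T$ is constant on every path in
$N$. It is also open: if $y\sim y'$ in $N$ and $h$ is close to $id$, then
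$hy\sim hy'$ by \eqref{lip}, and the points $hy'$ fill a neighborhood of $y'$.
Thus $T$ is locally compact, Hausdorff and second countable, and so metrizable.
The map
\[
e:G_{\delta/2}\rightarrow T,\qquad e(h)=\pi(hx_0),
\]
is continuous and open. We put $t_0=e(id)$. We also fix a homeomorphism
$\varphi$ of $\R^n$ onto a disc in $B(x_0,\delta/4)$ with $\varphi(0)=x_0$. Then
\begin{equation}\label{plaque}
\pi(h\varphi(u))=e(h)\qquad(h\in G_{\delta/4},\ u\in\R^n).
\end{equation}

We need two cases of Michael's selection theorem \cite[Theorem 1.2]{Mi}. Let $f$
be an open map of a completely metrizable space $Y$ onto a metrizable space $Y'$,
and let $\alpha$ map a compact metric space $Z$ into $Y'$. Then $\alpha$ lifts to
$Y$ on a neighborhood of any given point of $Z$ if $\dim Z=0$. The same holds
for $\dim Z=1$ provided that each neighborhood $U$ of each $y\in Y$ contains a
neighborhood $V$ of $y$ such that any two points of $V$ in a common fiber are
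joined in $U$ by a path in that fiber.

\begin{Lemma}\label{noarc}
$T$ contains no arc.
\end{Lemma}

\pf By Lemma \ref{rho}(3), two equivalent points close to $y\in N$ are joined by
a path of small diameter, and this path lies in a fiber of $\pi$. Hence every
path in $T$ lifts locally to $N$. As $\pi$ is constant on paths, every path in
$T$ is constant.\done

\begin{Lemma}\label{dim}
If $\dim X=n$, then $t_0$ has a totally disconnected neighborhood.
\end{Lemma}

\pf Choose a map $\lambda:X\rightarrow\R^n$ with $\lambda\varphi(u)=u$ on $4D$.
There is a positive $\eta<\delta/8$ such that:
\begin{enumerate}
\item[(i)] if $h\in G_\eta$, then $|\lambda h\varphi(u)-u|<1/2$ on $4D$;
\item[(ii)] if $g\in G_{2\eta}$ and $e(g)=t_0$, then
$g\varphi(3D)\subset\varphi(\R^n)$ and $|\varphi^{-1}g\varphi(u)-u|<1/2$ on $3D$.
\end{enumerate}
For (ii), note that $g\varphi(u)\sim\varphi(u)$ by \eqref{plaque}, so that these
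points are uniformly $\rho$--close when $\eta$ is small, and that
$\varphi(\R^n)$ is $\rho$--open.

Let $a\neq b$ be points of the open set $e(G_\eta)$. Let
$w:\R^n\rightarrow S^n$ collapse the complement of $\Int D$ to a point $*$. On
the closed subset
\[
\pi^{-1}\{a,b\}\cup\{y\in N\mid|\lambda(y)|\geq1\}
\]
of $N$, let $F$ equal $w\lambda$ on $\pi^{-1}(a)$ and $*$ elsewhere. This map is
continuous, and since $\dim N\leq n$ it extends to $F:N\rightarrow S^n$
\cite[Theorem VI 4]{HW}. For $h\in G_\eta$ the map $f_h=Fh\varphi$ sends
$\{3/2\leq|u|\leq4\}$ to $*$ by (i). So
$f_h:(3D,\partial(3D))\rightarrow(S^n,*)$ has a degree, which is a locally
constant function of $h$.

This degree depends only on $e(h)$. Indeed, if $e(h)=e(h')$, then $g=h^{-1}h'$
has $e(g)=t_0$ by \eqref{lip}. On $3D$ we have
$f_{h'}=f_h\circ\varphi^{-1}g\varphi$, and by (ii) the straight line homotopy
from $\varphi^{-1}g\varphi$ to the inclusion stays in $4D$ and keeps
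$\partial(3D)$ in $f_h^{-1}(*)$.

Since $e$ is open, the degree defines a locally constant function on
$e(G_\eta)$. If $e(h)=b$, then $f_h$ is constant. If $e(h)=a$, then
$f_h=w\lambda h\varphi$, which has degree $\pm1$ by (i). Thus $a$ and $b$ lie in
different components of $e(G_\eta)$.\done

The next lemma uses a local group on the transversal, an idea from Molino theory
and its topological version \cite{AM}. We need the theorem of van den Dries and
Goldbring that a locally compact local group is locally isomorphic to a
topological group \cite{DG}. We also need Gleason's theorem that a locally
compact group which is not totally disconnected contains an arc \cite{Gl}.

\begin{Lemma}\label{dense}
If the leaves are dense, then $t_0$ has a totally disconnected neighborhood.
\end{Lemma}

\pf For $h\in G_\delta$ the set $\{x\mid x\sim hx\}$ is closed by Lemma
\ref{rho}(1). It equals $\{x\mid\rho(x,hx)<r\}$ by Lemma \ref{rho}(2), so it is
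also $\rho$--open. It is therefore a closed union of leaves, and is either empty
or all of $X$. Taking $h=g'g^{-1}$, we find for $g,g'\in G_{\delta/2}$ that
\begin{equation}\label{all}
e(g)=e(g')\ \Longrightarrow\ gx\sim g'x\text{ for all }x\in X.
\end{equation}

Let $g,g',h,h'\in G_{\delta/4}$ with $e(g)=e(g')$ and $e(h)=e(h')$. By
\eqref{all} and \eqref{lip},
\[
\rho(ghx_0,g'h'x_0)\leq\rho(ghx_0,g'hx_0)+\rho(g'hx_0,g'h'x_0)\leq2r+2\|g'\|\leq4r,
\]
so $e(gh)=e(g'h')$. Likewise, \eqref{all} at $x=g^{-1}x_0$ gives
$x_0\sim g'g^{-1}x_0$, and applying $g'^{-1}$ yields $e(g^{-1})=e(g'^{-1})$. Hence
\[
e(g)\,e(h)=e(gh),\qquad e(g)^{-1}=e(g^{-1})
\]
are well defined operations on $e(G_{\delta/4})$ with values in $T$. They are
continuous because $e$ is open. Put $\Lambda=e(G_{\delta/8})$. For
$f,g,h\in G_{\delta/8}$, both bracketings of $e(f)e(g)e(h)$ are defined and equal
$e(fgh)$. So $\Lambda$, with the product restricted to the open set
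$\{(s,t)\in\Lambda^2\mid st\in\Lambda\}$, is a locally compact local group with
identity $t_0$.

Thus a neighborhood of $t_0$ is homeomorphic to a neighborhood of the identity
in a locally compact group. By Lemma \ref{noarc} and translation, this group
contains no arc, and so it is totally disconnected.\done

\begin{Lemma}\label{box}
If $t_0$ has a totally disconnected neighborhood, then every point of $X$ has an
open neighborhood homeomorphic to $\R^n\times Z$, with $Z$ compact and totally
disconnected.
\end{Lemma}

\pf The point $t_0$ has arbitrarily small compact, open, zero dimensional
neighborhoods $Z$. On one of them, Michael's theorem gives a continuous map
$t\mapsto h_t\in G_{\delta/4}$ with $e(h_t)=t$. Put $\psi(u,t)=h_t\varphi(u)$.
This map is continuous, and it is injective since $\pi\psi(u,t)=t$.

Suppose that $y_i\rightarrow\psi(u,t)$ in $X$. Then $t_i=\pi(y_i)\rightarrow t$,
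and $y_i\sim\psi(u,t_i)$ for large $i$. By Lemma \ref{rho}(3),
$\rho(y_i,\psi(u,t_i))\rightarrow0$. The compact family $\{h_t^{-1}\}$ is
equicontinuous, so $\rho(h_{t_i}^{-1}y_i,\varphi(u))\rightarrow0$. Hence
eventually $y_i=\psi(u_i,t_i)$, with $u_i\rightarrow u$. Thus $\psi$ is an open
embedding, and homogeneity completes the proof.\done

\section{Atlases}

In this section $X$ is any continuum. The letter $P$ denotes a connected,
locally connected, locally compact metric space, and $Z$ a totally disconnected
compact metric space. Both may vary from chart to chart.

\begin{Definition}
A \emph{chart} is an open embedding in $X$ of an open subset of some
$P\times Z$. It is a \emph{box} if it is defined on all of $P\times Z$, and then
the images of the sets $P\times\{t\}$ are its \emph{plaques}. Two charts are
\emph{compatible} if their transition map is locally of the form
$(u,t)\mapsto(a(u),b(t))$. A \emph{product atlas} on an open set $O\subset X$ is
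a family of mutually compatible charts whose images have union $O$.
\end{Definition}

A path in a box stays in one plaque. Hence the transition map of any two charts
is locally of the form $(u,t)\mapsto(a(u,t),b(t))$. Applying this to the inverse
as well, we see that $b$ and the maps $a(\cdot,t)$ are locally open embeddings.

Each chart $\psi$ of a product atlas defines a bracket
\[
[\psi(u,s),\psi(v,t)]=\psi(u,t)
\]
near the diagonal, and compatible charts give the same germ at each point of the
diagonal. By paracompactness, these are the germs of one continuous map
$[\ ,\ ]$ defined on a neighborhood of the diagonal of $O\times O$.

For differentiable matchbox manifolds, structures of this kind are obtained by
triangulation in \cite{ALM} and \cite{CHL}. We use instead the deformation
theorem of Edwards and Kirby \cite[Theorem 5.1]{EK}, in the way that Siebenmann
\cite{Si} glues product charts for topological submersions. It has the following
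standard consequence. Let $C$ be a compact subset of an open set
$W\subset\R^n$. To each embedding $j:W\rightarrow\R^n$ close enough to the
inclusion one can assign a homeomorphism $\hat\jmath$ of $\R^n$ which agrees with
$j$ on $C$. The assignment is continuous in the compact--open topologies and
takes the inclusion to the identity. (Their theorem deforms $j$ to an embedding
$j_1$ which is the identity on $C$ and equals $j$ off a compact set, and
$\hat\jmath$ is $jj_1^{-1}$ extended by the identity.)

\begin{Theorem}\label{atlas}
If $X$ is covered by boxes with $P=\R^n$, then $X$ has a product atlas with
$P=\R^n$.
\end{Theorem}

\pf Finitely many sets $\psi(D\times Z)$, with $\psi$ a box, cover $X$. So it
suffices to prove the following: if a neighborhood $O$ of a compact set $A$ has a
product atlas $\mathcal A$, and $\psi:\R^n\times Z\rightarrow X$ is a box, then
some neighborhood of $A\cup\psi(D\times Z)$ has a product atlas.

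Fix $s\in Z$. Choose a compact neighborhood $C$ of the possibly empty set
$\{u\in2D\mid\psi(u,s)\in A\}$ and a bounded open set $W\supset C$ with
$\psi(\overline W\times\{s\})\subset O$. Near $\overline W\times\{s\}$ define
\[
J(u,t)=[\psi(u,s),\psi(u,t)].
\]
Near a given point of $\overline W\times\{s\}$, take a chart
$\chi\in\mathcal A$ and write $\psi(u,t)=\chi(a(u,t),b(t))$. Then
$J(u,t)=\chi(a(u,s),b(t))$. So near this point $J$ is a chart compatible with
$\mathcal A$. Also, $J(u,t)$ is joined to $\psi(u,t)$ by a small path and
therefore lies in the plaque $\psi(\R^n\times\{t\})$.

The map $J$ agrees with $\psi$ on the compact set $\overline W\times\{s\}$.
Being injective on this set and locally injective near it, $J$ is injective on a
neighborhood of it. Thus there is a closed and open neighborhood $Z_s$ of $s$
such that $J$ is a chart on $W\times Z_s$, compatible with $\mathcal A$, and
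\[
J(u,t)=\psi(j_t(u),t).
\]
Here the embeddings $j_t:W\rightarrow\R^n$ depend continuously on $t$, and $j_s$
is the inclusion. After shrinking $Z_s$ we obtain a box
\[
\psi_s:\R^n\times Z_s\rightarrow X,\qquad\psi_s(u,t)=\psi(\hat\jmath_t(u),t),
\]
which agrees with $J$ on $C\times Z_s$. (If $C$ is empty, take
$\hat\jmath_t=id$.) Since $\hat\jmath_s=id$, we may shrink $Z_s$ further so that
$D\subset\hat\jmath_t(\Int 2D)$ for $t\in Z_s$, and so that the compact set
\[
M_s=\psi_s\big((2D-\Int C)\times Z_s\big)
\]
misses $A$.

Now partition $Z$ into finitely many closed and open sets $Z_i$, each contained
in some $Z_{s_i}$. The restrictions of $\psi_{s_i}$ to $(\Int 2D)\times Z_i$ have
disjoint images, which cover $\psi(D\times Z)$. They are compatible with the
restriction of $\mathcal A$ to the neighborhood $O-\bigcup_iM_{s_i}$ of $A$.
Together with it they form the required atlas.\done

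For bundles over manifolds the next theorem is essentially contained in
\cite{C,FO,CH}. The first paragraph of the proof adapts the argument for
density in \cite{AHO,C}.

\begin{Theorem}\label{principal}
If a homogeneous continuum $X$ has a product atlas, then its path components are
dense. Moreover, there is a compact totally disconnected subgroup $K\subset G$
such that each point of $X$ lies in the image of an open embedding
\[
K\times P'\rightarrow X,\qquad(k,v)\mapsto k\psi(v,z),
\]
where $\psi$ is a chart of the atlas, $z\in Z$, and $P'\subset P$ is open and
connected.
\end{Theorem}

\pf The images $U=\psi(P\times Z)$ of boxes form a basis of $X$. The union $S$ of
the path components meeting such a $U$ is open by the Effros theorem. Suppose
that $x_i\in S$ and $x_i\rightarrow x$. Choose $h_i\rightarrow id$ with
$h_ix_i=x$, and fix $u\in P$. The path component of $x_i$ meets the compact set
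$\psi(\{u\}\times Z)$, so that of $x$ meets $h_i\psi(\{u\}\times Z)$, which lies
in $U$ for large $i$. Thus $S$ is closed. Hence $S=X$, and all path components
are dense.

Cover $X$ by finitely many boxes, restricted from the atlas, on each of which
the bracket is given by its formula. Choose $c>0$ so that each ball $B(x,c)$ lies
in one of them. Call $x$ and $y$ \emph{aligned} if $d(x,y)<c$ and $[x,y]=y$. The
last equation says that $x$ and $y$ have the same $P$--coordinate in any of our
boxes containing both. For $\varepsilon\leq c$, let $V_\varepsilon$ be the set of
maps $f:X\rightarrow X$ with $\|f\|<\varepsilon$ such that $x$ and $fx$ are
aligned for all $x$. Let $\Gamma_\varepsilon=V_\varepsilon\cap G$. This set is
closed under inversion, and
$V_\varepsilon V_{\varepsilon'}\subset V_{\varepsilon+\varepsilon'}$ when
$\varepsilon+\varepsilon'\leq c$. We make two observations.

(a) \emph{If $f,g\in V_c$ agree at a point, then $f=g$.} Along a path $\gamma$,
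the points $f\gamma(s)$ and $g\gamma(s)$ locally lie in one box, with equal
$P$--coordinates and constant $Z$--coordinates. So the set of $s$ at which they
agree is open and closed. Hence $f$ and $g$ agree on a path component, which is
dense.

(b) \emph{Given $\varepsilon\leq c/2$, any two sufficiently close aligned points
$x,y$ satisfy $y=fx$ for some $f\in\Gamma_\varepsilon$.} Choose $h\in G$ close to
$id$ with $hx=y$, and define
\[
f(p)=[p,hp],\qquad g(p)=[p,h^{-1}p].
\]
Then $f,g\in V_\varepsilon$ if $\|h\|$ is small enough, and $fx=y$ and $gy=x$. By
(a), $fg=gf=id$.

Given $x\in X$ and one of our boxes containing $B(x,c)$, let $\theta(f)$ be the
$Z$--coordinate of $fx$. The map $\theta:\Gamma_c\rightarrow Z$ is continuous,
injective by (a), and open by (b). So $\Gamma_c$ is locally compact and zero
dimensional. We now argue as in van Dantzig's theorem. Let
$C\subset\Gamma_{c/2}$ be a compact open neighborhood of $id$ in $\Gamma_c$. By
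compactness, $\Gamma_\varepsilon C\subset C$ for some $\varepsilon<c/2$. Hence the
group $K$ generated by $\Gamma_\varepsilon$ lies in $C$. If $f\in\Gamma_c$ is
within $\varepsilon$ of $k\in K$ in the sup metric, then
$fk^{-1}\in\Gamma_\varepsilon$, and so $f\in K$. Thus $K$ is open and closed in
$C$, and in particular compact.

Finally, write $x=\psi(u,z)$ in the box above, and let $P'$ be a connected open
neighborhood of $u$ with $\psi(P'\times\{z\})\subset B(x,c/2)$. For $k\in K$ and
$v\in P'$, the point $k\psi(v,z)$ lies in the box and has $P$--coordinate $v$. Its
$Z$--coordinate is independent of $v$, because $P'$ is connected. So
$k\psi(v,z)=\psi(v,\theta(k))$, which is an open embedding of $K\times P'$.\done

The group $K$ has a decreasing sequence of open normal subgroups
$K=K_0\supset K_1\supset\cdots$ with trivial intersection. Then
\begin{equation}\label{limit}
X=\varprojlim X/K_i,
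\end{equation}
each $X/K_i\rightarrow X/K$ is a regular finite covering, and the continua
$X/K_i$ are locally homeomorphic to the spaces $P$.

In particular, let $p:X\rightarrow B$ be a bundle projection with totally
disconnected fibers from a homogeneous continuum onto a locally connected
continuum. Its local trivializations form a product atlas, and $K$ preserves the
fibers of $p$. So $X$ is a principal $K$--bundle over a finite cover of $B$. When
$B=\T^\kappa$, the group structure lifts compatibly to the connected finite
covers $X/K_i$, and we recover the theorem of \cite{C}.

\section{Homogeneity}

\begin{Theorem}\label{main}
Let $X$ be a homogeneous continuum which contains an $n$--cell but no
$n$--umbrella. Then:
\begin{enumerate}
\item The closures of the path components of $X$ are mutually homeomorphic
$n$--dimensional McCord solenoids, and they form a continuous decomposition of
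$X$.
\item The quotient $Q$ is a homogeneous continuum containing no arc.
\item $Q$ is a point, that is, $X$ is an $n$--dimensional McCord solenoid, if and
only if $\dim X=n$.
\end{enumerate}
\end{Theorem}

\pf Suppose first that $\dim X=n$ or that the leaves are dense. By Lemmas
\ref{dim}, \ref{dense} and \ref{box}, $X$ is covered by boxes with $P=\R^n$. By
Theorems \ref{atlas} and \ref{principal}, the leaves are dense and \eqref{limit}
presents $X$ as an $n$--dimensional McCord solenoid. This proves (3).

$(1)$ Let $L_x$ be the leaf through $x$. If $y\in\overline{L_x}$, the Effros
theorem gives $h_i\rightarrow id$ with $h_iy\in L_x$, so that $h_iL_y=L_x$. It
follows that $L_y\subset\overline{L_x}$ and $L_x\subset\overline{L_y}$. Thus the
leaf closures partition $X$, and $G$ permutes them transitively. Each of them is
a homogeneous continuum with dense leaves which contains an $n$--cell and no
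$n$--umbrella. By the first paragraph it is a McCord solenoid.

The saturation of an open set by leaf closures equals its saturation by leaves,
which is open by the Effros theorem. Suppose that $x_i\rightarrow x$ and
$y_i\rightarrow y$, with $y_i\in\overline{L_{x_i}}$. Choosing
$h_i\rightarrow id$ with $h_ix_i=x$, we get $y=\lim h_iy_i\in\overline{L_x}$. So
the decomposition is continuous, $Q$ is a homogeneous continuum, and the quotient
map $q:X\rightarrow Q$ is open.

$(2)$ We have $q|N=\bar q\pi$ for an open map $\bar q:T\rightarrow Q$, whose
fibers are the sets $\pi(Y\cap N)$ with $Y$ a leaf closure. Since $Y\cap N$ is a
union of equivalence classes, $\pi$ maps it openly onto its image. In a box of
$Y$ contained in $N$, the map $\pi$ is constant on plaques. By Lemma
\ref{rho}(3), two sufficiently close equivalent points of the box are joined by a
path in the box, and so lie in the same plaque. Hence the fibers of $\bar q$ are
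locally homeomorphic to the spaces $Z$ of such boxes, and are zero dimensional.

Choose a compact neighborhood $T'$ of $t_0$ whose boundary misses the fiber of
$\bar q$ through $t_0$. If $Q$ contains an arc, then by homogeneity there is an
arc $\alpha$ through $\bar q(t_0)$ which misses $\bar q(\partial T')$. The map
$T'\cap\bar q^{-1}(\alpha)\rightarrow\alpha$ is open and has nonempty compact
domain, so it is onto, and its fibers are totally disconnected. Whyburn's theorem
\cite[X.2.1]{W} says that arcs lift homeomorphically under such maps. So $T$
contains an arc, contrary to Lemma \ref{noarc}.\done

Conversely, any continuum with a decomposition as in (1) and (2) contains an
$n$--cell and no $n$--umbrella, since an umbrella would lie in a single solenoid.
Every McCord solenoid and every homogeneous continuum without arcs can occur
in the theorem, as their product shows. For $n=1$ we see that a homogeneous
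continuum containing an arc contains either a simple triod or a solenoid
(possibly a circle).

\begin{Theorem}\label{char}
For a continuum $X$ and $n\geq1$ the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to an $n$--dimensional McCord solenoid.
\item $X$ is homogeneous, and each point has an open neighborhood homeomorphic to
the product of $\R^n$ and a totally disconnected space.
\item $X$ is homogeneous, $\dim X=n$, and all sufficiently small subcontinua of
$X$ embed in $\R^n$.
\end{enumerate}
\end{Theorem}

\pf That (1) implies (2) is due to McCord \cite{Mc}. Under (2) we have
$\dim X=n$, and small subcontinua lie in plaques, which gives (3).

Assume (3), and write $X$ as a finite union of small closed sets. One of these
has dimension $n$. Being compact, it has a component of dimension $n$. This
component embeds in $\R^n$, and an $n$--dimensional subset of $\R^n$ has interior
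points \cite[Theorem IV 3]{HW}. So $X$ contains an $n$--cell. An $n$--umbrella
contains arbitrarily small $n$--umbrellas, and these do not embed in $\R^n$, by
invariance of domain. So $X$ contains no $n$--umbrella, and Theorem \ref{main}
gives (1).\done

We can now obtain the group structure of \cite{C} in finite dimensions with a
condition on shape in place of the bundle projection.

\begin{Theorem}
A continuum $X$ of finite dimension $n\geq1$ admits a compatible abelian group
structure if and only if it is homogeneous, its sufficiently small subcontinua
embed in $\R^n$, and it has the shape of an inverse limit of tori.
\end{Theorem}

\pf By duality, an $n$--dimensional compact connected abelian group is an inverse
limit of coverings of $\T^n$, so the conditions are necessary.

If they hold, then $X=\varprojlim B_i$ is a McCord solenoid. By the condition on
shape, some covering $B_j\rightarrow B_0$ factors up to homotopy through a finite
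dimensional torus. A covering is injective on all homotopy groups. Hence $B_j$ is
aspherical with free abelian fundamental group, and so it is homotopy equivalent
to $\T^n$. A closed manifold homotopy equivalent to $\T^n$ is homeomorphic to it
(see \cite{HsW} for $n\geq5$, \cite{FQ} for $n=4$, and \cite{Wa} with the
Poincar\'e conjecture \cite{MT} for $n=3$). The group structure of $B_j$ then
lifts to the $B_i$ with $i\geq j$ so that the bonding maps are
homomorphisms.\done

\section{Infinite dimensions}

Theorem \ref{principal} allows arbitrary locally connected plaques, while Theorem
\ref{atlas} uses manifolds. The difference cannot be removed.

\begin{Theorem}\label{example}
There is a homogeneous continuum $X$, locally homeomorphic to the product of
$\T^\infty$ and a Cantor set, which admits no bundle projection with totally
disconnected fibers onto a locally connected continuum, and no compatible group
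structure.
\end{Theorem}

\pf Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on
$\T^2$, and let $\lambda^{\pm1}$ be its eigenvalues, with $\lambda>1$. Let
$F=\prod_{k\geq0}\T^2$, and let $\Z_2$ be the $2$--adic integers. Put
$\epsilon_k(z)=1$ if $2^k$ divides $z\in\Z_2$, and $\epsilon_k(z)=0$ otherwise. On
$\tilde X=\R\times\Z_2\times F$ define
\[
\tau\big(s,z,(y_k)\big)=\big(s-1,\ z+1,\ (A^{\epsilon_k(z)}y_k)\big),
\]
and let $X=\tilde X/\tau$. This is a bundle with fiber $F$ over the dyadic
solenoid $\Sigma$, so it is a continuum with the stated local structure.

The same formula defines a quotient $E_k$ of $\R\times(\Z/2^k)\times\T^2$. It is a
$\T^2$--bundle with monodromy $A$ over the circle $S_k=\R/2^k\Z$, the projection
being $s+z$. We may identify $X$ with the set of points of $\prod E_k$ whose
projections form a point of $\Sigma=\varprojlim S_k$. Every rotation of $S_k$
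lifts to $E_k$, by translating $s$. Taking products, we see that every
translation of $\Sigma$ lifts to a homeomorphism of $X$. Also, any two points in a
fiber of $E_k$ are related by a homeomorphism covering the identity of $S_k$.
Taking products again, we see that $G$ is transitive on each fiber of
$X\rightarrow\Sigma$. So $X$ is homogeneous.

Suppose that $X$ has a bundle projection as in the statement. Then it has a
product atlas, and Theorem \ref{principal} supplies a group $K$, which we may
replace by any open subgroup. So we may assume that each $g\in K$ has a lift
$\tilde g$ to $\tilde X$ which changes $s$ by less than $1/4$. These lifts are
unique, commute with $\tau$, and form a continuous action of $K$. On the space
$\Z_2$ of components of $\tilde X$, the map $\tilde g$ induces a homeomorphism
commuting with $z\mapsto z+1$, that is, translation by some $\mu(g)$.

A small open set $K\times P'$ as in Theorem \ref{principal} lifts equivariantly to
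an open subset of $\tilde X$. Since $\tilde X\rightarrow\Z_2$ is open, the
continuous homomorphism $\mu:K\rightarrow\Z_2$ is open. It is also injective near
the identity. For if $g$ is close to $id$ and $\mu(g)=0$, then a given point of
the lifted set is joined to its image under $\tilde g$ by a small path, as $F$ is
locally path connected. This path lies in $K\times P'$, which forces $g=id$. After
shrinking $K$, then, $\mu$ is an isomorphism onto some $2^j\Z_2$. Let $\gamma\in K$
satisfy $\mu(\gamma)=-2^j$. Then $\gamma^{2^i}\rightarrow id$, and
\[
\beta=\tilde\gamma\,\tau^{2^j}
\]
preserves the component $L=\R\times\{0\}\times F$ of $\tilde X$.

The group of homotopy classes of maps $L\rightarrow\T^1$ is the character group
$\bigoplus_k\Lambda_k$ of $F$, where $\Lambda_k\cong\Z^2$ consists of the
characters of the $k$th factor. Let $b$ be the automorphism of this group induced
by $\beta$. Regard $\chi\in\Lambda_k$ as a map $\tilde X\rightarrow\T^1$. For large
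$i$, the map $\chi\tilde\gamma^{2^i}$ is uniformly close to $\chi$ on the compact
deformation retract $\{0\}\times\Z_2\times F$, and so is homotopic to $\chi$ on
$\tilde X$. Hence, for large $i$,
\[
\chi\beta^{2^i}=\chi\tilde\gamma^{2^i}\tau^{2^{i+j}}\simeq\chi\tau^{2^{i+j}}
=\chi A^{2^{i+j-k}}.
\]
Thus for each $k$ and all large $i$, the map $b^{2^i}$ preserves $\Lambda_k$ and has
the eigenvalues $\lambda^{\pm2^{i+j-k}}$ there.

Now $b\Lambda_k$ lies in a finite sum of the $\Lambda_l$. For large $i$, the
eigenvalues of $b^{2^i}$ on different summands of this sum are distinct. Since $b$
commutes with $b^{2^i}$, it follows that $b\Lambda_k\subset\Lambda_k$. So
$b|\Lambda_k$ is an integer $2\times2$ matrix with spectral radius
$\lambda^{2^{j-k}}$. These radii are bounded and distinct for $k=0,1,2,\ldots$. But
integer $2\times2$ matrices of bounded spectral radius have only finitely many
characteristic polynomials, a contradiction.

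Finally, $X$ is the inverse limit of the closed manifolds $X_m$ formed in the same
way from $E_0,\ldots,E_m$. If $X$ were a compact group, it would also be an inverse
limit of compact connected Lie groups. Then for some $m$ the projection
$X_m\rightarrow E_0$ would factor up to homotopy through such a group, and would
have abelian image on $\pi_1$. However, this projection is a bundle of closed
manifolds, so its image has finite index in $\pi_1(E_0)=\Z^2\rtimes_A\Z$, and this
group has no abelian subgroup of finite index.\done

Thus the bundle projection in the theorem of \cite{C} cannot be replaced by its
local consequences when $\kappa=\infty$, whereas in finite dimensions Theorem
\ref{char} produces a bundle over a closed manifold from local hypotheses alone.

\end{document}
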